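\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\cat}{\mathcal{C}}
\newcommand{\arcs}{\mathscr{R}}
\newcommand{\tri}{\mathscr{T}}
\newcommand{\zb}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\st}{{\ast}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{known}{Theorem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rk}{Remark}

\title[Coloured quivers for arbitrary marked surfaces]{Coloured quivers for rigid objects and partial tagged triangulations: arbitrary marked surfaces}
\author{Claude}
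\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We define the coloured quiver of a partial tagged triangulation of a marked surface, which may be punctured or closed. We prove that it is the coloured quiver of the corresponding rigid object in every 2-Calabi--Yau category with a cluster structure of that type, and we give an explicit rule for computing it and its mutations. This extends results of Marsh and Palu for unpunctured surfaces and disks. We also answer their question of whether the coloured quiver of a rigid object determines that of its mutation. It does not, and we identify exactly which entries are determined.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\cat$ be a Hom-finite, Krull--Schmidt, 2-Calabi--Yau triangulated category and let $R=R_1\oplus\cdots\oplus R_m$ be a basic rigid object. Repeated approximation of $R_i$ by the other summands produces a sequence of \emph{exchange triangles}, indexed by $c\in\zb$. The \emph{coloured quiver} of $R$, introduced by Marsh and Palu~\cite{MP} following Buan and Thomas~\cite{BT}, records the periods of these sequences and the middle terms of the triangles.

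Let $(S,M)$ be a marked surface with non-empty boundary and no punctures. Rigid objects in its cluster category correspond to partial triangulations~\cite{BZ}. The main theorem of~\cite{MP} says that mutation and coloured quivers can then be read off from the surface. Its proof uses the fact that the Jacobian algebras involved are gentle, and the punctured case is left open there.

Our main result, Theorem~\ref{t:main}, removes the hypotheses on the surface: it may have punctures and its boundary may be empty. The category may be any 2-Calabi--Yau category with a cluster structure of type $(S,M)$. In particular, every non-degenerate Jacobi-finite potential is allowed. The only case we leave aside is that of a single arc in a closed surface with one puncture, where the quiver has no arrows. The middle terms are given by formula~\eqref{e:middle}, which has two negative terms that do not appear in the unpunctured case. We also turn this formula into a finite rule which computes the coloured quiver and all of its mutations from a collection of cyclic words (Proposition~\ref{p:words}).

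For a disk, Marsh and Palu compute the mutated coloured quiver from the original one alone. They ask whether this can be done for a general rigid object~\cite[Section 6.1]{MP}, and they show that certain entries can always be computed~\cite[Section 7]{MP}. We show that the answer is negative, already within the cluster category of one annulus. Five kinds of entry are not covered by their theorem, and none of them is determined (Theorem~\ref{t:sharp}). Three of the five are not even bounded in terms of the original quiver. For the one remaining kind of arrow we prove an exact formula, valid in every 2-Calabi--Yau category, in which the missing information is the rank of an explicit linear map (Theorem~\ref{t:rank}).

Much is known about punctured surfaces with non-empty boundary and their usual cluster categories. Br\"ustle and Qiu~\cite{BQ} identified the shift with the tagged rotation. Qiu and Zhou~\cite{QZ} described the rigid objects and their extensions. He, Zhou and Zhu~\cite{HZZ} related mutation of rigid objects to flips of partial tagged triangulations, using laminations, and He and Le~\cite{HL} realised $\tau$-tilting reduction by cutting. In that setting the compatibility of the two mutations is essentially contained in these papers, and our contribution is the determination of the coloured quiver. Demonet's algebras of partial ideal triangulations~\cite{Dem} are closely related to the arrows of colour zero. For angulations of unpunctured surfaces, Le and Zhu~\cite{LZ} describe flips by means of quivers with superpotential. Our main tool is the known identification of indices with shear coordinates; see~\cite{DK,FT,Rea,Yur}.

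Sections 1 and 2 contain the background. The geometric definitions are in Section 3 and the main theorem is proved in Section 4. Section 5 gives the explicit rule and Section 6 the counterexamples. Section 7 treats mutation in an arbitrary 2-Calabi--Yau category.

\section{Preliminaries}

We work over an algebraically closed field $K$. Throughout, $\cat$ is a $K$-linear, Hom-finite, Krull--Schmidt, 2-Calabi--Yau triangulated category with shift $\Sigma$.

\subsection{Marked surfaces and tagged arcs}

We follow~\cite{FST}. Let $S$ be a compact connected oriented surface, and let $M$ be a non-empty finite set of marked points meeting every boundary component. Interior marked points are \emph{punctures}. As usual we exclude spheres with at most three punctures, monogons with at most one puncture, and unpunctured digons and triangles.

We refer to untagged arcs as \emph{ideal arcs}. A \emph{noose} is an ideal arc cutting out a once-punctured monogon, and its \emph{radius} is the unique arc inside that monogon. A \emph{tagged arc} is an ideal arc other than a noose, with each end tagged plain or notched. Ends on the boundary are plain, and the two ends of a loop have the same tag.

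Two distinct tagged arcs with different underlying arcs are \emph{compatible} if they do not cross and their tags agree at common endpoints. If they have the same underlying arc, they are compatible when their tags differ at exactly one end, and they are then called a \emph{conjugate pair}. A \emph{partial tagged triangulation} is a set of pairwise compatible tagged arcs. At a given puncture, either all of its ends have the same tag, or there are exactly two ends and they belong to a conjugate pair. Changing all tags at a puncture preserves compatibility.

For an ideal arc $\delta$ which is not a noose, let $\iota(\delta)$ be $\delta$ with plain tags, and put $\eps(\delta)=0$. For a noose $\delta$ with radius $r$, let $\iota(\delta)$ be $r$ notched at the enclosed puncture only, and put $\eps(\delta)=\iota(r)$. In the free abelian group on the tagged arcs, set
$$[\delta]=\iota(\delta)+\eps(\delta).$$
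We put $[\delta]=0$ if $\delta$ is a boundary segment.

A tagged triangulation $\tri$ has a quiver $Q_\tri$ without loops or 2-cycles, and flips correspond to quiver mutations~\cite{FST}. We orient the arrows anticlockwise about the corners of the triangles. If $S$ is closed and has exactly one puncture, \emph{we only consider plain arcs}. With this convention, any two tagged triangulations are connected by flips~\cite[Proposition 7.10]{FST}.

\subsection{Shear coordinates}

Given a tagged arc $\gamma$, let $L(\gamma)$ be the curve which follows $\gamma$ except near its ends. At a plain end it turns clockwise about the endpoint, until it meets the boundary or, at a puncture, indefinitely. At a notched end it spirals anticlockwise.

Let $\tri^\circ$ be an ideal triangulation and $\tri=\iota(\tri^\circ)$. Draw $L=L(\gamma)$ so that each of its segments in a triangle cuts off a corner. This determines its sequence of crossings. At a crossing, follow each of the two adjacent segments away from the crossing, and count $\frac12$ if it turns clockwise about its corner and $-\frac12$ otherwise. The sum of the two numbers is the \emph{sign} of the crossing. Thus the sign is zero wherever $L$ keeps turning in the same sense. Let $s_\delta(L)$ be the sum of the signs of the crossings with $\delta\in\tri^\circ$.

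Define $g_\tri(\gamma)\in\zb\tri$ as follows. The coefficient of $\iota(\delta)$ is $s_\delta(L)$, unless $\delta$ is the radius of a noose $\ell\in\tri^\circ$ enclosing a puncture $p$. In that case it is $s_\ell(L^{(p)})$, where $L^{(p)}$ is $L$ with its spirals at $p$ reversed. The definition extends to all tagged triangulations by requiring invariance under changing the tags of both $\tri$ and $\gamma$ at a puncture. The vector $g_\tri(\gamma)$ is minus the shear coordinate vector of $L(\gamma)$ in the sense of~\cite[Definitions 12.2, 13.1]{FT}.

\begin{known}[{\cite[Theorems 13.5, 13.6]{FT}}]
The map $g_\tri$ is injective. If $\tri'$ is obtained from $\tri$ by flipping $\beta$ to $\beta'$, then $g_{\tri'}(\gamma)$ is obtained from $g_\tri(\gamma)$ by the substitution
\begin{equation}\label{e:trop}
\beta\longmapsto-\beta'+\sum_{\delta\to\beta}\delta
\qquad\text{or}\qquad
\beta\longmapsto-\beta'+\sum_{\beta\to\delta}\delta,
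\end{equation}
according as the coefficient of $\beta$ is non-negative or non-positive. The sums are over arrows of $Q_\tri$.
\end{known}

The next lemma allows us to treat self-folded triangles like all the others.

\begin{lemma}\label{l:shear}
For $\tri=\iota(\tri^\circ)$ we have $g_\tri(\gamma)=\sum_{\delta\in\tri^\circ}s_\delta(L(\gamma))\,[\delta]$.
\end{lemma}

\begin{proof}
Let $\ell\in\tri^\circ$ be a noose with base $o$, radius $r$ and enclosed puncture $p$. We must show that $s_\ell(L^{(p)})=s_\ell(L)+s_r(L)$. Consider each piece of $L$ inside the monogon separately. A piece which does not spiral crosses $\ell,r,\ell$, turning about $o$. It contributes $0$ to $s_r(L)$ and is unchanged in $L^{(p)}$.

A piece which spirals clockwise enters through $\ell$, turns anticlockwise about $o$, crosses $r$, and then turns clockwise about $p$. It contributes $1$ to $s_r(L)$. Reversing the spiral changes the contribution of its first segment to $s_\ell$ from $-\frac12$ to $\frac12$, as required. For an anticlockwise spiral all these signs are reversed.
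\end{proof}

In particular, $g_\tri(\gamma)=\gamma$ for $\gamma\in\tri$. Indeed, after changing tags we may assume that $\tri=\iota(\tri^\circ)$ and that $\gamma$ is plain. Then $L(\gamma)$ has just one crossing of non-zero sign, a positive crossing with $\gamma$.

\subsection{Categories of surface type}

Let $T$ be a cluster tilting object of $\cat$. Every object $X$ lies in a triangle $T^1\to T^0\to X\to\Sigma T^1$ with $T^0,T^1\in\add T$, and its \emph{index} is $\ind_TX=[T^0]-[T^1]\in K_0(\add T)$.

\begin{known}[{\cite[Sections 2.2, 2.3, 3]{DK}}]
A rigid object $X$ is determined by its index, and $T^0,T^1$ can be chosen without common summands. If the quiver of $T$ has no loops, then $\ind_TX$ changes by the rule~\eqref{e:trop} when $T$ is mutated.
\end{known}

\begin{defn}
The category $\cat$ is \emph{of type} $(S,M)$ if it has a basic cluster tilting object $T_0$ with quiver $Q_{\tri_0}$, for some tagged triangulation $\tri_0$, and no iterated mutation of $T_0$ has a loop or a 2-cycle in its quiver.
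\end{defn}

The cluster category~\cite{Ami} of a non-degenerate Jacobi-finite potential on $Q_{\tri_0}$ is of type $(S,M)$, by~\cite{KY}. Such potentials exist for all marked surfaces; see~\cite[Section 4]{Yur} and the references there. The following statement is essentially known~\cite[Section 5]{Rea},~\cite{Yur}. We include the argument because we need it for an arbitrary category of surface type.

\begin{prop}\label{p:index}
Let $\cat$ be of type $(S,M)$. There is an injection $\gamma\mapsto X_\gamma$ from tagged arcs to isomorphism classes of indecomposable objects such that, for every tagged triangulation $\tri$, the object $X_\tri=\bigoplus_{\beta\in\tri}X_\beta$ is cluster tilting and $\ind_{X_\tri}X_\gamma=g_\tri(\gamma)$ for all $\gamma$.
\end{prop}

\begin{proof}
Choose a sequence of flips from $\tri_0$ to a tagged triangulation $\tri$ containing $\gamma$. Apply the corresponding mutations to $T_0$ to obtain $T$. By~\cite[Theorem II.1.6]{BIRS}, the quivers change by quiver mutation, so they agree with those of the triangulations at each step. Let $X_\gamma$ be the summand of $T$ corresponding to $\gamma$. Then $\ind_TX_\gamma=\gamma=g_\tri(\gamma)$.

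Both sides obey~\eqref{e:trop}, so $\ind_{T_0}X_\gamma=g_{\tri_0}(\gamma)$. Hence $X_\gamma$ is independent of the choices made, and it determines $\gamma$. Applying~\eqref{e:trop} along an arbitrary sequence of flips starting at $\tri_0$ gives the formula in general.
\end{proof}

We extend the notation additively, writing $X_\arcs$ for a set of arcs $\arcs$ and $X_\bb$ for a non-negative integer combination of arcs $\bb$.

\section{Coloured quivers for rigid objects}

We recall the definitions of~\cite[Section 2]{MP}. Let $N$ be rigid, and let $X\notin\add N$ be indecomposable with $N\oplus X$ rigid. The \emph{exchange triangles} of $X=X^{(0)}$ with respect to $N$ are the triangles
$$X^{(c)}\longrightarrow B^{(c)}\longrightarrow X^{(c+1)}\longrightarrow\Sigma X^{(c)}\qquad(c\in\zb)$$
whose first two maps are minimal left and right $\add N$-approximations. The \emph{twist} $\kappa_NX=X^{(1)}$ lifts the shift of the Iyama--Yoshino reduction at $N$~\cite[Section 4]{IY}. It therefore permutes the isomorphism classes of such objects $X$.

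Let $R=R_1\oplus\cdots\oplus R_m$ be basic and rigid. Its \emph{mutation} at $k$ is $\mu_kR=R/R_k\oplus\kappa_{R/R_k}R_k$. Its \emph{coloured quiver} $Q_R$ has vertices $1,\ldots,m$ and is defined from the exchange triangles of each $R_i$ with respect to $R/R_i$. The vertex $i$ is labelled by the period $d_i\leq\infty$ of the sequence $R_i^{(c)}$. The number $q_c(i,j)$ of arrows $i\to j$ of colour $c$ is the multiplicity of $R_j$ in $B^{(c)}$. When $d_i$ is finite, $c$ is read modulo $d_i$.

\begin{lemma}\label{l:recognise}
Let $N$ and $X$ be as above, and let $Z\to A\to Z'\to\Sigma Z$ be a triangle with $A\in\add N$ and $\Ext^1(N,Z\oplus Z')=0$. Then $Z\simeq X\oplus P$ for some $P\in\add N$ if and only if $Z'\simeq\kappa_NX\oplus P'$ for some $P'\in\add N$. In that case $A\simeq B^{(0)}\oplus P\oplus P'$.
\end{lemma}

\begin{proof}
Since $\Ext^1(Z',N)=0$, the map $Z\to A$ is a left $\add N$-approximation. It is thus the direct sum of the minimal one and a map $0\to P'$. If $Z\simeq X\oplus P$, the minimal one is the sum of $X\to B^{(0)}$ and the identity of $P$. This gives $A$ and $Z'$. The converse is dual.
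\end{proof}

\section{Coloured quivers for partial tagged triangulations}

Let $\arcs$ be a partial tagged triangulation and let $\al\notin\arcs$ be a tagged arc compatible with it. If $S$ is closed with one puncture, we assume that $\arcs\neq\emptyset$.

\subsection{Twisting a tagged arc}

Call the pair $(\arcs,\al)$ \emph{normalised} if $\arcs=\iota(\arcs^\circ)$ and $\al=\iota(\al^\circ)$, where $\arcs^\circ\cup\{\al^\circ\}$ is a set of non-crossing ideal arcs and the radius of each of its nooses belongs to $\arcs^\circ$.

Every pair can be normalised by changing tags. At a puncture where all the ends have the same tag, make them plain. If $\al$ belongs to a conjugate pair, make it the notched member. We give the definitions for normalised pairs and transport them to all pairs by undoing these changes.

Cut $S$ along $\arcs^\circ$, keeping all the pieces. The ideal arcs of the cut surface correspond to the ideal arcs of $S$ which neither cross $\arcs^\circ$ nor belong to it. Traverse each boundary circle of the cut surface with the surface on the right. Let $\rho$ be the homeomorphism, supported near the boundary, which moves every boundary marked point one step in this direction.

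An end of $\al^\circ$ is \emph{free} if it lies at a puncture which is not an endpoint of an arc of $\arcs^\circ$. Any other end is moved by $\rho$ along an arc of $\arcs^\circ$ or a boundary segment, namely the first one met on turning anticlockwise about the endpoint. We denote these by $\al_s$ and $\al_t$ for the two ends. For a free end, the corresponding term $[\al_s]$ or $[\al_t]$ is understood to be zero.

\begin{defn}
The \emph{twist} $\kappa_\arcs\al$ is the tagged arc obtained from $\iota(\rho\al^\circ)$ by notching its free ends.
\end{defn}

For $\arcs=\emptyset$ this is the tagged rotation of~\cite{BQ}. For an unpunctured surface it is the twist of~\cite{MP}.

\begin{lemma}\label{l:twist}
If $\rho\al^\circ$ is a noose, then its radius belongs to $\arcs^\circ$. The map $\kappa_\arcs$ permutes the tagged arcs which are compatible with $\arcs$ and do not belong to it.
\end{lemma}

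\begin{proof}
If the radius were not in $\arcs^\circ$, the once-punctured monogon bounded by $\rho\al^\circ$ would survive in the cut surface. Its image under $\rho^{-1}$ would make $\al^\circ$ a noose with radius outside $\arcs^\circ$, contrary to the normalisation.

No arc of $\arcs$ meets a free endpoint of $\al$. After changing the tags at these endpoints, the pair $(\arcs,\kappa_\arcs\al)$ is therefore normalised, with ideal arcs $\arcs^\circ$ and $\rho\al^\circ$. The inverse of $\kappa_\arcs$ is obtained by using $\rho^{-1}$.
\end{proof}

\subsection{Coloured quivers}

Set
\begin{equation}\label{e:middle}
\bb_\arcs(\al)=[\al_s]+[\al_t]-\eps(\al^\circ)-\eps(\rho\al^\circ)\ \in\zb\arcs.
\end{equation}

\begin{lemma}\label{l:positive}
\begin{enumerate}
\item[(a)] Suppose that $\rho\al^\circ$ is a noose with base $o$, enclosed puncture $p$ and radius $r$. Then $\al^\circ$ cuts off a triangle from the cut surface, with consecutive boundary sides $\lambda$, ending at $o$, and $r$, running from $o$ to $p$. Moreover $\al_s,\al_t$ are $\lambda,r$ in some order.
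\item[(b)] The coefficients of $\bb_\arcs(\al)$ are non-negative.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The cut surface has consecutive boundary points $v_0,v_1,v_2,v_3$, not necessarily distinct, such that $v_1v_2$ and $v_2v_3$ are the two copies of $r$ and $\rho\al^\circ$ cuts off the triangle $v_1v_2v_3$. Here $v_2=p$, while $v_1$ and $v_3$ lie over $o$. Hence $\al^\circ$ cuts off $v_0v_1v_2$, and its ends move along $\lambda=v_0v_1$ and $r=v_2v_3$.

(b) If $\al^\circ$ is a noose, then one of its ends moves along its radius. Together with (a), this settles the case where at most one of $\al^\circ$ and $\rho\al^\circ$ is a noose. Suppose that both are. Then $\al^\circ$ is a loop based at the puncture $p$ of (a). The only end of $\arcs^\circ$ at $p$ is that of $r$, so $\al_s=\al_t=r$. Thus $r$ is also the radius of $\al^\circ$, and $\bb_\arcs(\al)=0$.
\end{proof}

These definitions do not depend on the normalisation. Two normalisations can differ only at punctures not met by $\arcs\cup\{\al\}$, which play no part, or by interchanging the members of a conjugate pair in $\arcs$. The arcs $\al^\circ$ and $\rho\al^\circ$ lie outside the corresponding self-folded triangle, and the pair enters~\eqref{e:middle} only through its sum.

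\begin{defn}
Let $\arcs=\{\gamma_1,\ldots,\gamma_m\}$ be a partial tagged triangulation, with $m\geq2$ if $S$ is closed with one puncture. Put $\arcs_i=\arcs\setminus\{\gamma_i\}$. The \emph{mutation} of $\arcs$ at $k$ is $\mu_k\arcs=\arcs_k\cup\{\kappa_{\arcs_k}\gamma_k\}$. The \emph{coloured quiver} $Q_\arcs$ has vertices $1,\ldots,m$. The label $d_i$ is the period of $\gamma_i$ under $\kappa_{\arcs_i}$, and $q_c(i,j)$ is the coefficient of $\gamma_j$ in $\bb_{\arcs_i}(\kappa_{\arcs_i}^c\gamma_i)$.
\end{defn}

In the absence of punctures $\eps$ vanishes, and we recover the definition of~\cite[Section 3.4]{MP}.

\section{Compatibility}

We keep the assumptions of Section 3. Instead of computing morphisms in $\cat$, we compute the index of the twisted arc.

\begin{lemma}\label{l:g}
There is a tagged triangulation $\tri$ containing $\arcs\cup\{\al\}$ such that
$$g_\tri(\kappa_\arcs\al)=\bb_\arcs(\al)-\al.$$
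\end{lemma}

\begin{proof}
The statement is invariant under changing tags, so we may assume that $(\arcs,\al)$ is normalised. Complete $\arcs^\circ\cup\{\al^\circ\}$ to an ideal triangulation $\tri^\circ$, and put $\tri=\iota(\tri^\circ)$ and $L=L(\kappa_\arcs\al)$. Since $[\al^\circ]=\al+\eps(\al^\circ)$, Lemma~\ref{l:shear} reduces us to proving
\begin{equation}\label{e:signs}
\sum_{\delta\in\tri^\circ}s_\delta(L)[\delta]=[\al_s]+[\al_t]-[\al^\circ]-\eps(\rho\al^\circ).
\end{equation}

Suppose first that $\rho\al^\circ$ is not a noose. Then $\kappa_\arcs\al$ is obtained by prolonging $\al^\circ$ along $\al_s$ and $\al_t$, and it is notched exactly at the free ends. We can therefore draw $L$ as two halves which leave the midpoint of $\al^\circ$ on opposite sides, one half for each end. The half belonging to an end at $o$ starts by turning anticlockwise about $o$. If the end is free, it does so indefinitely. Otherwise it does so until it reaches the corresponding side, say $\al_s$. If $\al_s$ is a boundary segment, the half stops there. If not, it crosses $\al_s$ and then turns clockwise about the other end of $\al_s$, indefinitely or until it meets the boundary.

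Every segment of this curve cuts off a corner of a triangle, so we may use it to compute signs. The sense of turning changes only at the midpoint of $\al^\circ$, where the sign is $-1$, and at the crossings with $\al_s$ and $\al_t$ just described, where it is $+1$. This proves~\eqref{e:signs}. The count is made crossing by crossing, so it remains valid when some of these arcs or endpoints coincide.

Now suppose that $\rho\al^\circ$ is a noose, and use the notation of Lemma~\ref{l:positive}(a). The triangle $\Delta$ with sides $\lambda,r,\al^\circ$ is a triangle of $\tri^\circ$. It lies on the right of $r$ as we go from $o$ to $p$. The arc $\kappa_\arcs\al$ is $r$, plain at $o$ and notched at $p$. Draw $L$ alongside $r$ inside $\Delta$. It passes from $\lambda$ to $\al^\circ$, turning clockwise about the corner between them. Beyond $\al^\circ$ it spirals anticlockwise about $p$. Beyond $\lambda$, if $\lambda$ is not a boundary segment, it turns clockwise about $o$.

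The only non-zero signs are thus $+1$ at $\lambda$ and $-1$ at $\al^\circ$. The left hand side of~\eqref{e:signs} is $[\lambda]-[\al^\circ]$. So is the right hand side, since $[\al_s]+[\al_t]=[\lambda]+[r]$ and $\eps(\rho\al^\circ)=[r]$.
\end{proof}

\begin{theo}\label{t:main}
Let $(S,M)$ be any marked surface and let $\cat$ be any category of type $(S,M)$.
\begin{enumerate}
\item[(a)] Let $(\arcs,\al)$ be as in Section 3 and put $\al_c=\kappa_\arcs^c\al$. The exchange triangles of $X_\al$ with respect to $X_\arcs$ are
$$X_{\al_c}\longrightarrow X_{\bb_\arcs(\al_c)}\longrightarrow X_{\al_{c+1}}\longrightarrow\Sigma X_{\al_c}\qquad(c\in\zb).$$
\item[(b)] Let $\arcs$ be a partial tagged triangulation, with at least two arcs if $S$ is closed with one puncture. Then $\mu_kX_\arcs\simeq X_{\mu_k\arcs}$ for all $k$, and $Q_{X_\arcs}=Q_\arcs$.
\end{enumerate}
\end{theo}

\begin{proof}
Take $\tri$ as in Lemma~\ref{l:g}. By Proposition~\ref{p:index}, the rigid object $X_{\al_1}$ has index $\bb_\arcs(\al)-\al$ with respect to $X_\tri$. By Lemma~\ref{l:positive}(b), the positive and negative parts of this vector are $\bb_\arcs(\al)$ and $\al$. The theorem of Dehy and Keller therefore gives a triangle
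$$X_\al\longrightarrow X_{\bb_\arcs(\al)}\longrightarrow X_{\al_1}\longrightarrow\Sigma X_\al.$$
Each of $\arcs\cup\{\al\}$ and $\arcs\cup\{\al_1\}$ lies in a tagged triangulation, so $\Ext^1(X_\arcs,X_\al\oplus X_{\al_1})=0$. Apply Lemma~\ref{l:recognise} with $N=X_\arcs$ and $P=0$. As $X_{\al_1}$ is indecomposable, we also have $P'=0$. This proves (a) for $c=0$. By Lemma~\ref{l:twist}, the same argument applies to every $\al_c$.

Part (b) follows from (a). The periods agree because $\gamma\mapsto X_\gamma$ is injective.
\end{proof}

\begin{rk}
Suppose that $\cat$ comes from a non-degenerate Jacobi-finite potential. Yurikusa~\cite{Yur} proved that every basic cluster tilting object is then an iterated mutation of $T_0$ or, for a closed surface with one puncture, of $T_0$ or $\Sigma T_0$. Hence every basic rigid object is of the form $X_\arcs$ up to shift, and shifting does not change the coloured quiver.
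\end{rk}

\section{Mutation in the surface case}

\subsection{Boundary words}

Let $\arcs=\{\gamma_1,\ldots,\gamma_m\}$ be as in Theorem~\ref{t:main}(b). Change tags so that $\arcs=\iota(\arcs^\circ)$, with every noose of $\arcs^\circ$ accompanied by its radius, and cut along all of $\arcs^\circ$. Read each boundary circle with the surface on the right, writing $i$ for a copy of $\gamma_i^\circ$ and $\st$ for a boundary segment of $S$. This gives a finite collection of cyclic words in which each of $1,\ldots,m$ occurs twice. Call a word \emph{polygonal} if its circle bounds an unpunctured disk.

A conjugate pair gives a polygonal word $(j\,r\,r)$. Interchanging the letters $j$ and $r$ throughout corresponds to changing the tags at the enclosed puncture. Put $[j]=\gamma_j+\gamma_r$ if there is such a word, $[j]=\gamma_j$ otherwise, and $[\st]=0$.

Fix $i$. After an interchange if necessary, there is no polygonal word $(j\,i\,i)$. We define periodic sequences $(u_c)_{c\in\zb}$ and $(v_c)_{c\in\zb}$ as follows.
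\begin{itemize}
\item[(I)] If $i$ occurs in two words $(iU)$ and $(iV)$, then $u_0u_1\cdots=UVUV\cdots$ and $v_0v_1\cdots=VUVU\cdots$.
\item[(II)] If $i$ occurs in one word $(iUiV)$, then $u_0u_1\cdots=UU\cdots$ and $v_0v_1\cdots=VV\cdots$.
\end{itemize}
A repetition of the empty word is taken to be the constant sequence $\st$. In case (I), put $\eps_c=\gamma_j$ if $(iU)$ is polygonal of length three and $u_c=u_{c+1}=j$, or if $(iV)$ is polygonal of length three and $v_c=v_{c+1}=j$. These two conditions cannot hold at once, since the thrice-punctured sphere is excluded. In all other situations put $\eps_c=0$.

\begin{prop}\label{p:words}
\begin{enumerate}
\item[(a)] We have $\sum_jq_c(i,j)\gamma_j=[u_c]+[v_c]-\eps_c-\eps_{c+1}$.
\item[(b)] The words of $\mu_i\arcs$ are obtained by replacing $U$ with $u_1\cdots u_{|U|}$ and $V$ with $v_1\cdots v_{|V|}$. A new word is polygonal exactly when the old one was.
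\item[(c)] The period $d_i$ is infinite except in the following cases.
\begin{itemize}
\item If $U$ and $V$ are empty, then $d_i=2$.
\item In case \textup{(I)}, if both words are polygonal and $|U|=|V|$, then $d_i=|U|$. If this fails but at least one word is polygonal, then $d_i=|UV|$.
\item In case \textup{(II)}, if the word is polygonal and exactly one of $U,V$ is empty, then $d_i=\lcm(2,|UV|)$.
\end{itemize}
\end{enumerate}
\end{prop}

\begin{proof}
The pair $(\arcs_i,\gamma_i)$ is normalised. Glue the two copies of $\gamma=\gamma_i^\circ$ back together, and let $S'$ be the component containing $\gamma$. The gluing produces one boundary circle $UV$ in case (I), and two circles $U$ and $V$ in case (II). An empty word stands for a puncture. The ends of $\gamma$ lie at the beginning of $U$ and at the beginning of $V$.

Hence the ends of $\rho^c\gamma$ move along $u_c$ and $v_c$. By Lemma~\ref{l:twist}, $\rho^c\gamma$ is a noose exactly when it cuts off a triangle whose other sides are the two copies of one arc. So $\eps(\rho^c\gamma)=\eps_c$, and (a) follows from~\eqref{e:middle}. The homeomorphism $\rho$ carries the complement of $\gamma$ to that of $\rho\gamma$, which gives (b).

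We turn to (c). If $U$ and $V$ are empty, both ends are free and the twist only changes tags. Assume from now on that some end lies on the boundary of $S'$. If $S'$ is an unpunctured disk, then $\gamma$ is a diagonal of a $|UV|$-gon, and the period is as stated. If $S'$ is a once-punctured disk and $\gamma$ ends at the puncture, then its position has period $|UV|$ and its tag has period $2$. This is the last case in (c).

In the remaining cases, remove the punctures of $S'$ and lift $\gamma$ to the universal cover, with one end on a boundary line $\Lambda$. The other end lies on $\Lambda$ exactly when $\gamma$ cuts off an unpunctured disk, that is, in case (I) with a polygonal word. The period is then $|UV|$, since the stabiliser of $\Lambda$ is generated by the translation through $|UV|$ steps.

Suppose that the other end is not on $\Lambda$. If $S'$ is an unpunctured annulus, the two ends move in opposite directions along the strip, so the period is infinite. Otherwise $S'$ has a hyperbolic metric with geodesic boundary and cusps. If $\rho^c\gamma=\gamma$ with $c>0$, then $\rho^{2c}$ fixes $\gamma$ as an oriented arc. Some deck transformation then translates $\Lambda$ through $2c$ steps and preserves the boundary line or cusp at the other end. This is impossible for a hyperbolic element with axis $\Lambda$.
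\end{proof}

Part (b) is a form of the Kauer move on ribbon graphs; compare~\cite{MS,Dem}.

For an example, take a conjugate pair in a once-punctured $n$-gon. The words are $(1\,2\,2)$ and $(1\,\st^n)$, both polygonal, so $d_1=n+2$. The terms $[u_c]+[v_c]$ give arrows $1\to2$ of colours $-2,-1,0,1$. The terms $\eps_c+\eps_{c+1}$ remove those of colours $-1$ and $0$. Thus the negative terms in~\eqref{e:middle} are already needed in type $D_n$.

\subsection{Recovering the words from the quiver}

Suppose that $(S,M)$ is unpunctured. Form a graph whose vertices are the words containing a letter other than $\st$, with an edge $i$ joining the two occurrences of $i$. Call $\arcs$ \emph{simple} if this graph is connected and has no loops or multiple edges. Every partial triangulation of a disk is simple.

\begin{cor}\label{c:whitney}
Let $\arcs$ and $\arcs'$ be simple partial triangulations of unpunctured surfaces, with $m\geq7$ arcs. If they have the same numbers $q_c(i,j)$, then this remains true after any sequence of mutations.
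\end{cor}

\begin{proof}
By Proposition~\ref{p:words}(a), there is an arrow $i\to j$ exactly when the edges $i$ and $j$ are adjacent. By Whitney's theorem~\cite{Whi}, an isomorphism between the line graphs of two connected simple graphs with more than four vertices is induced by an isomorphism of the graphs. So the sets of numerical letters in the words are the same for $\arcs$ and $\arcs'$.

If $j$ occurs in $(iU)$ as $u_p$, with $0\leq p<|U|$, then the two smallest non-negative colours of arrows $i\to j$, counted with multiplicity, are $p$ and $p+|V|$. The numbers $p$ determine every word with at least two numerical letters, and the numbers $|V|$ determine those with only one. As there are no punctures, parts (a) and (b) of Proposition~\ref{p:words} compute all later multiplicities from these words.
\end{proof}

\section{Some examples}

We write $\tilde q_c(i,j)$ and $\tilde d_i$ for the entries of the coloured quiver after mutation at $k$, and we put $k^*=\{i: q_0(k,i)\neq0\}$. In all the examples $k=1$.

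\subsection{An annulus}\label{s:annulus}

Glue four quadrilaterals according to each of the following lists of polygonal words:
\begin{align*}
\arcs&:\quad(1\,2\,3\,\st),\quad(1\,\st\,\st\,4),\quad(2\,\st\,4\,\st),\quad(3\,\st\,\st\,\st);\\
\arcs'&:\quad(1\,2\,\st\,4),\quad(1\,\st\,3\,\st),\quad(2\,3\,\st\,\st),\quad(4\,\st\,\st\,\st).
\end{align*}
In both cases the result is connected, has Euler characteristic zero, and has boundary words $(\st)$ and $(\st^7)$. So we obtain two rigid objects in the cluster category of the same annulus.

All the periods are $3$, and $q_c(i,j)$ counts the words in which $j$ comes $c+1$ places after $i$, for $c=0,1,2$. Both coloured quivers consist of the arrows
$$1\xrightarrow{0}2,\qquad1\xrightarrow{1}3,\qquad2\xrightarrow{0}3,\qquad1\xrightarrow{2}4,\qquad2\xrightarrow{1}4,$$
together with an opposite arrow of colour $2-c$ for each listed arrow of colour $c$. In particular $1^*=\{2\}$. Mutation at $1$ gives
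\begin{align*}
\mu_1\arcs&:\quad(1\,3\,\st\,\st),\quad(1\,\st\,4\,2),\quad(2\,\st\,4\,\st),\quad(3\,\st\,\st\,\st);\\
\mu_1\arcs'&:\quad(1\,\st\,4\,\st),\quad(1\,3\,\st\,2),\quad(2\,3\,\st\,\st),\quad(4\,\st\,\st\,\st).
\end{align*}
The first has no arrows $3\to2$. The second has two, of colours $1$ and $2$.

The two mutated quivers are not even isomorphic. Each has a unique vertex with only one neighbour, and the arrow leaving that vertex has colour $2$ in the first and colour $1$ in the second. Since $\arcs$ and $\arcs'$ are simple, this also shows that Corollary~\ref{c:whitney} needs a condition on $m$.

\subsection{A once-punctured hexagon}\label{s:hexagon}

Divide a hexagon by two diagonals into regions with words $(1\,2\,\st\,\st)$, $(1\,\st\,\st)$ and $(2\,\st\,\st)$. Place a puncture in the first region to obtain $\arcs$, or in the second to obtain $\arcs'$. These give two rigid objects in the cluster category of type $D_6$. By Proposition~\ref{p:words} they have the same coloured quiver, with $d_1=d_2=5$ and $1^*=\{2\}$.

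After mutation at $1$ the words are $(1\,\st\,\st\,\st)$, $(1\,\st\,2)$ and $(2\,\st\,\st)$. The last two are both polygonal for $\mu_1\arcs$, whereas only the last is polygonal for $\mu_1\arcs'$. Hence $\tilde d_2=2$ in the first case and $\tilde d_2=4$ in the second.

\subsection{One coloured quiver with infinitely many mutations}\label{s:unbounded}

Assume that $K$ has characteristic zero. Let $Q$ be the quiver with arrows
$$a_1,a_2:1\to2,\qquad b:2\to1,\qquad1\to3,\qquad2\to3,\qquad2\to4.$$
In this subsection we compose paths and morphisms from left to right. Put $x=ba_1$ and $y=ba_2$. For $n\geq2$, the potential $W_n=x^2/2+y^n/n$ has Jacobian relations
$$xb=0,\qquad y^{n-1}b=0,\qquad a_1x+a_2y^{n-1}=0.$$
Any path in which $b$ occurs $n$ times is zero, so the Jacobian algebra is finite dimensional. By~\cite[Section 3]{Ami}, it is the endomorphism algebra of a cluster tilting object $T=T_1\oplus\cdots\oplus T_4$ in a Hom-finite 2-Calabi--Yau category. We choose conventions so that paths from $i$ to $j$ give morphisms $T_i\to T_j$.

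The object $T/T_i$ has exactly two complements~\cite[Theorem 5.3]{IY}, so $d_i=2$. As $Q$ has no loops, $q_0(i,j)$ and $q_1(i,j)$ count the arrows $i\to j$ and $j\to i$ in $Q$. Thus $Q_T$ is independent of $n$, and $1^*=\{2,3\}$. The exchange triangles at $1$ are
$$T_1\longrightarrow T_2^2\oplus T_3\longrightarrow T_1'\longrightarrow\Sigma T_1,\qquad
T_1'\xrightarrow{\ h\ }T_2\xrightarrow{\ b\ }T_1\longrightarrow\Sigma T_1'.$$

Let $A=\End(T_2)$. The space $\Hom(T_2,T_1)=Ab$ is spanned by $b,yb,\ldots,y^{n-2}b$. These paths are independent, as one sees in the monomial algebra obtained by setting $a_1=0$. Let $I=\{z\in A:zb=0\}$. By the second triangle, $I$ consists of the maps which factor through $h$. Since $h$ is a left $\add(T/T_1)$-approximation, $I$ is the two-sided ideal of maps factoring through $\add T_1'$. We have $A/I\simeq Ab$, of dimension $n-1$.

Let $j\in\{3,4\}$. There are no non-zero radical maps from $T_3\oplus T_4$ to $T_j$, and every map $T_1'\to T_j$ factors through $h$. Therefore
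$$\tilde q_0(2,j)=\dim\bigl(\Hom(T_2,T_j)/I\Hom(T_2,T_j)\bigr).$$
No relation involves an arrow ending at $3$ or $4$. So, as left $A$-modules, $\Hom(T_2,T_4)\simeq A$ and $\Hom(T_2,T_3)\simeq A\oplus A/I$. We obtain
$$\tilde q_0(2,4)=n-1,\qquad\tilde q_0(2,3)=2(n-1).$$

Now delete the vertices $3$ and $4$, keeping the potential and the notation. Again $Q_T$ is independent of $n$, and the first exchange triangle has middle term $T_2^2$. The two triangles give exact sequences
\begin{gather*}
\Hom(T_1,T_2)\to A\to\Hom(T_1',T_2)\to0,\\
\Hom(T_2^2,T_1)\to\End(T_1)\to\Ext^1(T_1',T_1)\to0,\\
\Hom(T_1',T_2^2)\to\End(T_1')\to\Ext^1(T_1',T_1),\\
Ab\to A^2\to\Hom(T_2,T_1')\to0.
\end{gather*}
In each of the first two sequences the image of the first map is the radical, so the cokernel has dimension one. The third sequence then gives $\dim\End(T_1')\leq3$. The fourth gives $\dim\Hom(T_2,T_1')\geq n-1$, since $\dim A\geq\dim Ab=n-1$. The $\End(T_1')$-module $\Hom(T_2,T_1')$ is generated by $\tilde q_0(2,1)$ elements, so
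$$\tilde q_0(2,1)\geq(n-1)/3.$$

\section{Mutation in the general case}

Let $R=R_1\oplus\cdots\oplus R_m$ be a basic rigid object in any category $\cat$ as in Section 1, and consider mutation at $k$. The letters $i,j,k$ denote distinct vertices. Marsh and Palu~\cite[Section 7]{MP} proved that $\tilde d_k=d_k$ and $\tilde q_c(k,j)=q_{c+1}(k,j)$, and that for $i\notin k^*$,
\begin{equation}\label{e:MP}
\tilde d_i=d_i,\qquad\tilde q_c(i,k)=q_{c-1}(i,k),\qquad\tilde q_c(i,j)=q_c(i,j)\ \text{ if }j\notin k^*.
\end{equation}
Our examples show that no other kind of entry is a function of $Q_R$.

\begin{theo}\label{t:sharp}
Let $K$ have characteristic zero. For each of the following kinds of entry, there are two rigid objects with the same coloured quiver whose mutations at $k$ differ in an entry of that kind:
\begin{enumerate}
\item[(i)] $\tilde q_c(i,j)$ with $i\notin k^*$ and $j\in k^*$;
\item[(ii)] $\tilde d_i$ with $i\in k^*$;
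\item[(iii)] $\tilde q_c(i,j)$ with $i\in k^*$ and $j\notin k^*$;
\item[(iv)] $\tilde q_c(i,j)$ with $i,j\in k^*$;
\item[(v)] $\tilde q_c(i,k)$ with $i\in k^*$.
\end{enumerate}
In cases \textup{(iii)--(v)}, the entry is unbounded on a family of cluster tilting objects with a fixed coloured quiver.
\end{theo}

\begin{proof}
Case (i) is Section~\ref{s:annulus} and case (ii) is Section~\ref{s:hexagon}. Cases (iii), (iv) and (v) are the entries $\tilde q_0(2,4)$, $\tilde q_0(2,3)$ and $\tilde q_0(2,1)$ of Section~\ref{s:unbounded}.
\end{proof}

By contrast, the entries of kind (i) obey a rule of addition and cancellation. Fix $i\notin k^*$ and put $X=R_i$, $Y=R_k$ and $N=R/(X\oplus Y)$. Let $X^{(c)}$ and $B^{(c)}$ be the terms of the exchange triangles of $X$ with respect to $N\oplus Y$. Let $\partial^c$ be the composite $B^{(c)}\to X^{(c+1)}\to B^{(c+1)}$.

For an object $Z$, let $F_j(Z)$ be the quotient of $\Hom(Z,R_j)$ by the maps which factor through a radical map from an object of $\add N$ to $R_j$. This is the component at $j$ of the top of the $\End(N)$-module $\Hom(Z,N)$. Its dimension is the multiplicity of $R_j$ in the minimal left $\add N$-approximation of $Z$. Let $r_c(j)$ be the rank of
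$$F_j(\partial^c):F_j(B^{(c+1)})\longrightarrow F_j(B^{(c)}).$$

\begin{theo}\label{t:rank}
If $i\notin k^*$, then for all $j\neq i,k$ and all $c\in\zb$ we have
$$\tilde q_c(i,j)=q_c(i,j)+q_c(i,k)\,q_0(k,j)-r_c(j)-r_{c-1}(j),$$
and $0\leq r_c(j)\leq q_c(i,k)\,q_0(k,j)$.
\end{theo}

For $j\notin k^*$ this reduces to the last formula in~\eqref{e:MP}. The proof also recovers the other two.

\subsection{Proof of Theorem~\ref{t:rank}}

Let $Y\xrightarrow{f}E\to Y'\xrightarrow{\eta}\Sigma Y$ be the exchange triangle defining $\mu_kR$. Since $i\notin k^*$, the object $E$ lies in $\add N$, and $f$ is a minimal left $\add N$-approximation. Write $B^{(c)}=N_c\oplus Y^{s_c}$, with $N_c\in\add N$ and $s_c=q_c(i,k)$. Put $A_c=N_c\oplus E^{s_c}$. Then $1\oplus f^{s_c}:B^{(c)}\to A_c$ is a minimal left $\add N$-approximation, with cone $(Y')^{s_c}$. Define $Z_{c+1}$ to be the cone of the composite $X^{(c)}\to B^{(c)}\to A_c$.

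\begin{lemma}\label{l:cone}
We have $Z_{c+1}\simeq\kappa_NX^{(c)}\oplus P_{c+1}$, where $P_{c+1}=\bigoplus_{j\neq i,k}R_j^{r_c(j)}$.
\end{lemma}

\begin{proof}
The composite $X^{(c)}\to A_c$ is a left $\add N$-approximation. Its cone is therefore $\kappa_NX^{(c)}\oplus P$, where $P$ is a complement in $A_c$ of the minimal approximation. The multiplicity of $R_j$ in $P$ is $\dim F_j(B^{(c)})-\dim F_j(X^{(c)})$. The exchange triangles give an exact sequence
$$\Hom(B^{(c+1)},N)\longrightarrow\Hom(B^{(c)},N)\longrightarrow\Hom(X^{(c)},N)\longrightarrow0.$$
Taking the top of a module is right exact, so this multiplicity is $r_c(j)$.
\end{proof}

\begin{lemma}\label{l:triangles}
We have $Z_0\simeq X$ and $\Ext^1(N\oplus Y',Z_c)=0$ for all $c$. There are triangles
$$Z_c\longrightarrow A_c\oplus(Y')^{s_{c-1}}\longrightarrow Z_{c+1}\longrightarrow\Sigma Z_c.$$
\end{lemma}

\begin{proof}
The octahedral axiom, applied to $X^{(c-1)}\to B^{(c-1)}\to A_{c-1}$, gives a triangle
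\begin{equation}\label{e:oct}
X^{(c)}\longrightarrow Z_c\longrightarrow(Y')^{s_{c-1}}\xrightarrow{\ w\ }\Sigma X^{(c)},
\end{equation}
where $w$ is the composite $(Y')^{s_{c-1}}\to\Sigma B^{(c-1)}\to\Sigma X^{(c)}$.

Every map $Y\to X$ factors through $E\in\add N$. Hence the minimal right $\add N$-approximation of $X$ is also a right $\add(N\oplus Y)$-approximation. This means that $s_{-1}=0$, so $Z_0\simeq X$.

Triangle~\eqref{e:oct} shows that $\Ext^1(N,Z_c)=0$. To obtain $\Ext^1(Y',Z_c)=0$, it is enough to factor any $\varphi:Y'\to\Sigma X^{(c)}$ through $w$. Since $\Ext^1(E,X^{(c)})=0$, we have $\varphi=(\Sigma\psi)\circ\eta$ for some $\psi:Y\to X^{(c)}$. The map $\psi$ factors through the right approximation $B^{(c-1)}\to X^{(c)}$, so $\varphi$ lifts to $\Sigma B^{(c-1)}$. It lifts further to $(Y')^{s_{c-1}}$, because $\Ext^1(Y',A_{c-1})=0$.

Finally, consider the composite $\Sigma^{-1}Z_{c+1}\to X^{(c)}\to Z_c$. Its two factors have cones $A_c$ and $(Y')^{s_{c-1}}$. By the octahedral axiom, its cone is an extension of $(Y')^{s_{c-1}}$ by $A_c$. This extension splits, since $\Ext^1(Y',N)=0$.
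\end{proof}

We can now prove the theorem. Let $\widetilde X^{(c)}$ and $\widetilde B^{(c)}$ be the terms of the exchange triangles of $X$ with respect to $N\oplus Y'$. Starting from $Z_0\simeq X$, apply Lemma~\ref{l:recognise} in both directions to the triangles of Lemma~\ref{l:triangles}. It shows that $Z_c$ is the direct sum of $\widetilde X^{(c)}$ and an object of $\add(N\oplus Y')$. By Lemma~\ref{l:cone} and the Krull--Schmidt property, that object is $P_c$ and $\widetilde X^{(c)}\simeq\kappa_NX^{(c-1)}$. In particular $\tilde d_i=d_i$. Lemma~\ref{l:recognise} also gives
$$\widetilde B^{(c)}\oplus P_c\oplus P_{c+1}\simeq N_c\oplus E^{s_c}\oplus(Y')^{s_{c-1}}.$$
Counting copies of $Y'$ gives $\tilde q_c(i,k)=q_{c-1}(i,k)$, and counting copies of $R_j$ gives the stated formula.

It remains to bound $r_c(j)$. The map $\partial^c$ is radical, since it factors through the indecomposable object $X^{(c+1)}\notin\add(N\oplus Y)$. The component of $F_j(\partial^c)$ with target $F_j(N_c)$ is therefore zero. So the image of $F_j(\partial^c)$ lies in $F_j(Y)^{s_c}$, which has dimension $q_c(i,k)\,q_0(k,j)$. \qed

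\end{document}
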